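\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\HH}{{\mathbb H}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\fix}{\mathrm{Fix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}

\begin{document}
\title[Orientation reversing involutions]{A short proof of the geometric characterization of orientation reversing involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costa and Parlier proved that a closed hyperbolic surface has an orientation reversing involution with fixed points exactly when some family of disjoint simple closed geodesics crosses every geodesic of a pants decomposition at least twice, always at right angles. We give a short proof that treats all topological types at once. The pants decomposition is built from the common perpendiculars between neighbouring lifts of the fixed geodesics, and the main step is an application of the triangle inequality. The converse is an area count.
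\end{abstract}
\maketitle

\section{Introduction}

Complex conjugation acts on a smooth projective curve with real equations as an orientation reversing involution, whose fixed points are the real points of the curve. For this reason a compact Riemann surface is called \emph{real} when it has an orientation reversing involution $\sigma$ with $\fix(\sigma)\neq\emptyset$. In genus at least two, one would like to recognize this property from the hyperbolic metric.

Costa and Parlier \cite{CP} showed how to do so: a surface is real if and only if it has a pants decomposition whose Fenchel--Nielsen twists all lie in $\{0,\frac12\}$. Their involution preserves every curve of the decomposition. In the earlier symmetric decompositions of Buser and Sepp\"al\"a \cite{BS}, the curves have bounded length but may be permuted. For orientation preserving involutions, a characterization by simple closed geodesics was given by Schmutz Schaller \cite{Sch}.

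The difficulty is to construct the decomposition from $\sigma$. The proof in \cite{CP} first shows, by repeatedly cutting polygons and cylinders, that a system of perpendicular arcs on an orientable bordered surface extends to a decomposition into hexagons. This settles the case where $\fix(\sigma)$ separates. Otherwise the structure theorem for orientation reversing involutions provides one or two further invariant geodesics. These are enclosed in one-holed tori, which need a construction of their own. Another route, no doubt known to experts, is to lift a hexagon decomposition of the possibly non-orientable quotient $S/\sigma$. This moves the difficulty into the existence of that decomposition. It is usually obtained either from the classification of bordered surfaces and the tightening of arcs to geodesics, or from the structure of the cut locus of the boundary, as in Bowditch and Epstein \cite{BE} and Ushijima \cite{Ush} (see also \cite{GL,Mon}).

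Our purpose is to prove the main theorem of \cite{CP}, stated below as Theorem~\ref{thm:main}, with none of these tools. We lift $\fix(\sigma)$ to the hyperbolic plane and join two lifts by their common perpendicular unless a third lift is closer to both. By the triangle inequality these segments do not cross, and by induction they connect all the lifts. They therefore cut the surface into right-angled polygons, and it remains only to draw diagonals. The rule is automatically symmetric, and we never need to know whether $\fix(\sigma)$ separates.

The joining rule is that of Toussaint's relative neighbourhood graph \cite{Tou}, with geodesics in place of points. The arguments for connectedness and for the absence of crossings are adapted from the classical ones for points in the Euclidean plane. Two elementary steps are kept from \cite{CP}: cutting a right-angled polygon by perpendiculars from one side, and gluing the reflections of pairs of pants in the converse.

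In Section 4 we record what the construction gives beyond the theorem, with an example showing that the choice of diagonals cannot be made canonical.

\section{Preliminaries}

Throughout, $S=\HH/\Gamma$ is a closed connected orientable hyperbolic surface of genus $g\geq2$, and an \emph{involution} is an isometry of order two. A \emph{partition} is a family of disjoint simple closed geodesics that cuts $S$ into pairs of pants. We use the same letter for a family of geodesics and for its union.

We need three textbook facts (see \cite[Chapters 1 and 2]{Bu}).
\begin{itemize}
\item Two geodesics of $\HH$ at positive distance have a unique common perpendicular, and it realizes that distance.
\item A right-angled hexagon is determined up to isometry by the lengths of three alternate sides.
\item (Gauss--Bonnet.) A compact hyperbolic surface $R$ whose boundary is geodesic except for $2m$ right-angled corners satisfies
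\begin{equation}\label{eq:area}
\operatorname{area}(R)=\pi\,\bigl(m-2\chi(R)\bigr).
\end{equation}
\end{itemize}

Let $\sigma$ be an orientation reversing involution with $F=\fix(\sigma)\neq\emptyset$, and let $\varepsilon>0$ be less than the injectivity radius of $S$. On the disk of radius $\varepsilon$ about a fixed point, $\sigma$ is the reflection in a diameter. Hence $F$ is a finite union of disjoint simple closed geodesics. We call their lifts to $\HH$ \emph{mirrors}. Distinct mirrors are at least $\varepsilon$ apart, so a compact set meets only finitely many of them. The lifts of $\sigma$ permute the mirrors, and the reflection in any mirror is such a lift. Every point of $\HH$ is within distance
\[
\rho=\max_{p\in S}d(p,F)
\]
of a mirror.

For each $r$ there are, modulo $\Gamma$, only finitely many pairs of mirrors at distance at most $r$. Indeed, one end of their common perpendicular can be moved into a fixed compact fundamental domain. In particular, we may argue by induction on the distance between two mirrors.

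\begin{definition}
The common perpendicular of two distinct mirrors $L$ and $M$ is a \emph{bridge} if no mirror $N$ satisfies both
\[
d(L,N)<d(L,M)\qquad\text{and}\qquad d(N,M)<d(L,M).
\]
\end{definition}

An isometry that permutes the mirrors also permutes the bridges.

\section{Involutions with fixed points and their partitions}

We keep the notation above, and first cut the surface into polygons.

\begin{lemma}\label{lem:polygons}
The bridges project to a $\sigma$-invariant family $\CC$ of disjoint simple closed geodesics that meets $F$ only at right angles. The set $F\cup\CC$ cuts $S$ into compact convex right-angled polygons.
\end{lemma}

\begin{proof}
\emph{Bridges do not cross.} Let $x$ be an interior point of a bridge from $L$ to $M$, and let $N$ be a mirror nearest to $x$. We claim that $N$ is $L$ or $M$. We have
\[
d(L,N)\leq d(L,x)+d(x,N)\leq d(L,x)+d(x,M)=d(L,M).
\]
If equality holds throughout, the shortest segment from $x$ to $N$ prolongs the one from $L$ to $x$ and has length $d(x,M)$. It then ends on $M$, so $N=M$. Thus $d(L,N)<d(L,M)$ unless $N=M$, and likewise $d(N,M)<d(L,M)$ unless $N=L$. The claim now follows from the definition of a bridge.

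By the claim, no mirror meets the interior of a bridge. Taking $x$ to be the midpoint shows that bridges have length at most $2\rho$, so there are finitely many modulo $\Gamma$. Moreover, the bridge can be recovered from $x$: drop the perpendicular from $x$ to any nearest mirror, and extend it backwards until it first meets a mirror. Distinct bridges therefore have disjoint interiors.

At each of its ends, a bridge is prolonged by its reflection in the mirror there. So the bridges join up into a locally finite family of disjoint complete geodesics, perpendicular to the mirrors they meet and invariant under $\Gamma$ and the lifts of $\sigma$. This family projects to $\CC$. We call these complete geodesics and the mirrors \emph{walls}, and write $W$ for the union of all walls.

\emph{The set $W$ is connected.} Two distinct mirrors are either joined by a bridge, or are both closer to a third mirror than to each other. By induction on their distance, they lie in the same component of $W$.

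\emph{The complementary regions are polygons.} Every complete geodesic $A$ of $\HH$ has points of $W$ on both sides, since $\rho<\infty$. It must then cross some wall transversally, for otherwise the walls on one side of $A$ would form a nonempty proper open and closed subset of $W$. Transversal crossings persist under small perturbations, and the unit tangent bundle of $S$ is compact. Hence there is an $r$ such that every geodesic segment of length $r$ crosses a wall.

A component of $\HH\setminus W$ is an intersection of half-planes, so it is convex, and its diameter is at most $r$. It is thus the interior of a compact convex polygon, whose angles are right because walls meet only at right angles. No nontrivial element of $\Gamma$ preserves a nonempty bounded set, so this interior embeds in $S$.
\end{proof}

We now prove the theorem of Costa and Parlier \cite[Theorem 3.2]{CP}.

\begin{theorem}\label{thm:main}
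The surface $S$ has an orientation reversing involution with fixed points if and only if it carries a family $\BB$ of disjoint simple closed geodesics and a partition $\PP$ such that
\begin{itemize}
\item[$(*)$] every geodesic of $\PP$ meets $\BB$ at least twice, and only at right angles.
\end{itemize}
More precisely, given the involution $\sigma$ one can choose $(\BB,\PP)$, and given $(\BB,\PP)$ one can choose $\sigma$, so that $\fix(\sigma)=\BB$ and $\sigma(\gamma)=\gamma$ for every $\gamma\in\PP$.
\end{theorem}

\begin{proof}
Given $\sigma$, put $\BB=F$ and let $D$ be one of the open polygons of Lemma~\ref{lem:polygons}. We have $\sigma(D)\neq D$, since otherwise $\sigma$ would fix the midpoint of the segment in $D$ from a point to its image. The sides of $D$ lie alternately on $F$ and on $\CC$. Let $b_1,\dots,b_m$ be those on $F$, in cyclic order; by \eqref{eq:area}, $m\geq3$. Across each $b_i$ lies $\sigma(D)$. So the pieces of $S$ cut along $\CC$ are the doubles of the polygons along their sides on $F$.

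Choose one polygon $D$ from each pair $\{D,\sigma(D)\}$. For $3\leq j\leq m-1$, let $c_j$ be a shortest segment in the closed polygon from $b_1$ to $b_j$. It does not end at a corner. There it would either make an acute angle with $b_1$ or $b_j$, and could be shortened, or run along a side on $\CC$, and such a side joins consecutive $b_i$. Hence $c_j$ is perpendicular to $b_1$ and $b_j$. Being distinct perpendiculars to $b_1$, the $c_j$ are disjoint, and they cut $D$ into $m-2$ right-angled hexagons.

Let $\PP$ consist of $\CC$ and all the simple closed geodesics $c_j\cup\sigma(c_j)$. These geodesics are disjoint and cut $S$ into doubles of hexagons along three alternate sides, that is, into pairs of pants. Each $\gamma\in\PP$ is the union of a side of a hexagon and its image under $\sigma$. So $\sigma(\gamma)=\gamma$, and $\gamma$ meets $F$ exactly twice, at right angles.

Conversely, suppose that $\BB$ and $\PP$ satisfy $(*)$, and let $Y$ be one of the pairs of pants obtained by cutting along $\PP$. Each region of $Y$ cut along $\BB$ has an even number of corners, all right-angled. By \eqref{eq:area} its area is a positive multiple of $\pi$. As $Y$ has area $2\pi$, there are at most two regions.

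Collapse each boundary curve of $Y$ to a vertex, and put a vertex on any closed component of $\BB\cap Y$. Then $\BB\cap Y$ becomes a graph on the sphere, say with $v$ vertices, $e$ edges and $k\geq1$ components. By $(*)$ all degrees are at least two, so $e\geq v$. By Euler's formula the number of regions is $1+k+e-v$. This forces $k=1$ and $e=v$, so the graph is a single cycle through the three collapsed curves.

Thus $\BB\cap Y$ consists of three arcs, one between each two boundary curves, and they cut $Y$ into two right-angled hexagons. These hexagons share three alternate sides, so they are exchanged by an involution $\sigma_Y$ of $Y$ with fixed point set $\BB\cap Y$. On a boundary curve $\gamma$, the map $\sigma_Y$ is the reflection that fixes the two points of $\gamma\cap\BB$. This description is the same from both sides of $\gamma$, so the $\sigma_Y$ glue to an involution $\sigma$ of $S$. It fixes exactly $\BB$, preserves every $\gamma\in\PP$, and reverses orientation because it is a reflection near $\BB$.
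\end{proof}

To pass to Fenchel--Nielsen parameters, recall that any two boundary curves of a pair of pants are joined by a unique simple perpendicular arc, called a \emph{seam}. The two feet of seams on a boundary curve are diametrically opposite \cite[\S3.1]{Bu}. The twist along $\gamma\in\PP$ is the displacement from a foot on one side of $\gamma$ to a foot on the other, divided by the length of $\gamma$ and taken modulo $1$.

\begin{corollary}[{\cite[Corollary 3.3]{CP}}]
The surface $S$ is real if and only if it has a partition with all twists in $\{0,\frac12\}$.
\end{corollary}

\begin{proof}
The twist along $\gamma$ is $0$ or $\frac12$ exactly when the two pairs of feet on $\gamma$ coincide. If this happens for every $\gamma$, the seams join up into a family $\BB$ satisfying $(*)$. If $(*)$ holds, we have just seen that $\BB$ meets each pair of pants in its three seams, so the feet coincide.
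\end{proof}

\begin{remark}
The proof also shows that under $(*)$ every geodesic of $\PP$ meets $\BB$ exactly twice, and that $\sigma$ preserves each pair of pants.
\end{remark}

\section{Further consequences of the construction}

No choice was made in defining $\CC$, and the lengths of its geodesics are controlled by the greatest distance $\rho$ from a point of $S$ to $\fix(\sigma)$.

\begin{proposition}
The family $\CC$ is preserved by every isometry of $S$ that commutes with $\sigma$. It cuts $S$ into spheres with holes, and each of its geodesics has length at most $4\rho$.
\end{proposition}

\begin{proof}
An isometry commuting with $\sigma$ preserves $F$, so its lifts permute the mirrors and hence the bridges. The pieces of $S$ cut along $\CC$ are doubles of polygons along alternate sides, which are spheres with holes. Each geodesic of $\CC$ consists of the projection of a bridge and its image under $\sigma$, and bridges have length at most $2\rho$.
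\end{proof}

The full partition cannot always be given the same symmetry.

\begin{example}
Take a regular right-angled octagon, and glue four alternate sides in opposite pairs to form a one-holed torus. Its double is a surface of genus two, with an involution $\sigma$ that fixes the boundary geodesic $F$ of the torus. The quarter turn of the octagon induces an isometry that commutes with $\sigma$, and all its orbits on $F$ have four points. A partition satisfying $(*)$ with $\BB=F$ has three geodesics and so meets $F$ in six points. No such partition is invariant under the quarter turn.
\end{example}

\begin{thebibliography}{9}

\bibitem{BE} B.~H. Bowditch and D.~B.~A. Epstein, \emph{Natural triangulations associated to a surface}, Topology \textbf{27} (1988), 91--117.

\bibitem{Bu} P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Progress in Mathematics 106, Birkh\"auser, Boston, 1992.

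\bibitem{BS} P.~Buser and M.~Sepp\"al\"a, \emph{Symmetric pants decompositions of Riemann surfaces}, Duke Math. J. \textbf{67} (1992), 39--55.

\bibitem{CP} A.~F. Costa and H.~Parlier, \emph{A geometric characterization of orientation reversing involutions}, arXiv:math/0506477 (2005).

\bibitem{GL} R.~Guo and F.~Luo, \emph{Cell decompositions of Teichm\"uller spaces of surfaces with boundary}, arXiv:1006.3119 (2010).

\bibitem{Mon} G.~Mondello, \emph{Riemann surfaces with boundary and natural triangulations of the Teichm\"uller space}, arXiv:0804.0605 (2008).

\bibitem{Sch} P.~Schmutz Schaller, \emph{Involutions and simple closed geodesics on Riemann surfaces}, Ann. Acad. Sci. Fenn. Math. \textbf{25} (2000), 91--100.

\bibitem{Tou} G.~T. Toussaint, \emph{The relative neighbourhood graph of a finite planar set}, Pattern Recognition \textbf{12} (1980), 261--268.

\bibitem{Ush} A.~Ushijima, \emph{A canonical cellular decomposition of the Teichm\"uller space of compact surfaces with boundary}, Comm. Math. Phys. \textbf{201} (1999), 305--326.

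\end{thebibliography}

\end{document}
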